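\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rk}[thm]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Step by step optimal Monte-Carlo tree search]{On step by step optimal Monte-Carlo tree search:
a short proof of a theorem of Delattre and Fournier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delattre and Fournier studied Monte-Carlo tree search on a random two-player game with a branching property.
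They showed that a greedy descent of the explored tree finds the position from which one more random match
best reduces the mean square error on the minimax value of the root. We give a short, self-contained proof of
this theorem under the same assumptions. We reveal the game one node at a time and use a single affine identity,
which expresses the estimate at the root in terms of the estimate at any given node. This identity gives the gain
of a match. It also shows that some match has a positive gain as long as the root is uncertain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monte-Carlo Tree Search}
Two players $J_1$ and $J_0$ move in turn down a finite tree, each leaf of which declares one of them the winner.
The minimax value $R(r)$ of the root is $1$ if $J_1$ can force a win, and $0$ otherwise. When the tree is too large
to be read, Monte-Carlo Tree Search evaluates the root from simulated matches, using the past matches to decide where
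the next one should go. See Coulom \cite{c}, Kocsis and Szepesv\'ari \cite{ks} and the survey of Browne {\it et al.}
\cite{survey}.

Delattre and Fournier \cite{df} took the game to be random, with a branching property that covers Pearl's model \cite{p}
and finite Galton-Watson trees with independent outcomes. They estimated $R(r)$ by its conditional expectation and asked
where the next match should start in order to minimize the mean square error. Their main result \cite[Theorem 11]{df} is
that an optimal starting point is found by walking down from the root and maximizing an explicit score at each step.
Throughout, statements of \cite{df} are numbered as in the arXiv version.

\subsection{Our goal}
The proof in \cite{df}, which is the only one we know of, is spread over Sections 3 to 5 of that paper. We give a much
shorter one, which uses no external result. Our unit of information is the \emph{opening} of a single node, rather than
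a whole match. Three points have to be settled.

The first is the law of the game after an adaptive search. In \cite[Lemma 19]{df}, it is found by an induction on the
number of matches, computing the probabilities of their paths, and the authors mention that they did not find a short
argument. We freeze the random choices of the algorithm, after which there is nothing to compute (Lemma \ref{seed}).

The second is the gain of a match. We obtain it from one affine identity between the estimates at the root and at an
arbitrary node (Lemma \ref{pivot}).

The third is that, while $R(r)$ is uncertain, the descent does not end at a leaf that has already been visited.
In \cite{df}, this requires explicit recursions for two functions $m$ and $s$ (Lemma 18), a backward induction in the
unexplored part of the tree (Lemma 16) and another one in the explored part (Proposition 15). We replace all three by
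a second use of the affine identity: if no match could change the estimate, one could go down the tree forever
(Lemma \ref{live}).

\subsection{Comments and references}
The theorem, and the formula \eqref{gain} for the gain, are due to Delattre and Fournier, see \cite[Proposition 21]{df}.
The product decomposition that begins the proof of Lemma \ref{pivot} is the one of their Lemma 20, and their Lemma 16
also exploits the finiteness of a single realization of the tree. We do not revisit their other results, such as
convergence under a wrong model or the computation of $m$ and $s$ in examples.

The tools we use are classical. Lemma \ref{seed} is an instance of the ignorability of adaptive sampling, see Rubin \cite{ru},
and its proof is the rectangle argument of communication complexity \cite{kn}. The slope in Lemma \ref{pivot} is the
probability that a node is pivotal, that is, its importance in the sense of Birnbaum \cite{bi}. Formula \eqref{nand} is the
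negamax form of the minimax rule, see Knuth and Moore \cite{km}.

In game search, Rivest \cite{ri} already selected the leaf on which a smoothed root value depends most, by multiplying
derivatives along branches, and Baum and Smith \cite{bs} used the influence of the leaves in a Bayesian model.
More recently, Luong {\it et al.} \cite{l} studied a rule of the type ``squared influence times local variance reduction'',
as a first order approximation in a different model.

\subsection{Organization of the paper}
Section \ref{main} describes the model and states the theorem. The three lemmas are proved in Section \ref{prelim},
and the theorem in Section \ref{proof}.

\section{Notation and main result}\label{main}

\subsection{Notation}
Let $\TT$ be the set of finite words over the positive integers, and $r$ the empty word. We write $|x|$ for the length of $x$.
The father $f(x)$ of $x\neq r$ is $x$ without its last letter. The branch $B_{rx}$ is the set of prefixes of $x$,
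including $r$ and $x$, and $\TT_x$ is the set of words of which $x$ is a prefix.

A \emph{tree} is a finite set $T\subset\TT$ that contains $r$ and the father of each of its other elements. Its set of
leaves is $L_T$. For $x\in T$, we denote by $C^T_x$ and $H^T_x$ the sets of children and of brothers of $x$ in $T$, with
$x\notin H^T_x$ and $H^T_r=\emptyset$. We put
$$
S^T_x=\bigcup_{v\in B_{rx}}H^T_v\qquad\hbox{and}\qquad K^T_x=B_{rx}\cup S^T_x .
$$
Thus $K^T_x$ is a tree, whose set of leaves is $\{x\}\cup S^T_x$.

\subsection{The model}
A \emph{game} $\Gamma$ consists of a tree $\cT$, with set of leaves $\cL$, and of outcomes $R(x)\in\{0,1\}$ for $x\in\cL$.
There are countably many games. When $T=\cT$, we write $\cC_x,\cH_x,\cS_x,\cK_x$ for the sets above.

The player to move at $x$ is $J_{t(x)}$, where $t(x)=1$ if $|x|$ is even and $t(x)=0$ otherwise. The minimax value of
$x\in\cT\setminus\cL$ is
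$$
R(x)=\max_{y\in\cC_x}R(y)\quad\hbox{if $t(x)=1$},\qquad R(x)=\min_{y\in\cC_x}R(y)\quad\hbox{if $t(x)=0$}.
$$
For any $x\in\cT$, $R(x)$ is a function of the \emph{subgame} $\Gamma_x=(\cT\cap\TT_x,(R(y))_{y\in\cL\cap\TT_x})$.

For a tree $T$, let $A_T$ be the event that $T\subset\cT$ and $\cC_x=C^T_x$ for all $x\in T\setminus L_T$.
The following is Assumption 5 of \cite{df}. It is in force in the whole paper.

\begin{ass}\label{as}
The game is random and, for every tree $T$ with $\Pr(A_T)>0$, the subgames $(\Gamma_x)_{x\in L_T}$ are independent given $A_T$.
\end{ass}

\subsection{A class of algorithms}
A \emph{match} from $x\in\cT$ starts at $x$ and moves to a uniformly chosen child until it reaches $\cL$. It reveals the set of
children of each node it visits, and the outcome of its last node.

After $n\geq1$ matches, let $\bx_n\subset\cL$ be the set of their last nodes, and put
$$
T_n=\bigcup_{x\in\bx_n}\cK_x,\qquad D_n=L_{T_n}\setminus\bx_n,\qquad \cF_n=\sigma\big(T_n,\bx_n,(R(x))_{x\in\bx_n}\big).
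$$
In \cite{df}, the boundary $D_n$ is called $\mathcal D_{\bx_n}$, and $T_n$ is $B_{\bx_n}\cup\mathcal D_{\bx_n}$.

\begin{defi}
An algorithm is \emph{admissible} if its first match starts from $r$ and if, for each $n\geq 1$, its $(n+1)$-th match starts from a
leaf of $T_n$ chosen as a measurable function of $T_n$, $\bx_n$, $(R(x))_{x\in\bx_n}$ and a uniform random variable.
The uniform variables that drive these choices and the moves of the matches are independent of one another and of $\Gamma$.
\end{defi}

\subsection{Two quantities}
Let $T$ be a tree with $\Pr(A_T)>0$, let $z\in L_T$, and let $\cG$ be generated by what a match from $z$ reveals.
Under $\Pr(\cdot|A_T)$, we call $m(T,z)$ the mean and $s(T,z)$ the variance of the conditional probability of $\{R(z)=1\}$
given $\cG$. In particular $m(T,z)=\Pr(R(z)=1|A_T)$. Both quantities are determined by the law of $\Gamma_z$ given $A_T$.

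\subsection{The conditional minimax values}
We fix $n\geq1$ and an arbitrary admissible algorithm. For $x\in T_n$, we set $R_n(x)=\Pr(R(x)=1|\cF_n)$.
These values can be computed as follows \cite[Proposition 9]{df}. We will get this as a by-product.

\begin{prop}\label{rn}
We have $R_n(x)=R(x)$ for $x\in\bx_n$ and $R_n(x)=m(\cK_x,x)$ for $x\in D_n$. For the other nodes of $T_n$,
$$
R_n(x)=\prod_{y\in\cC_x}R_n(y)\quad\hbox{if $t(x)=0$},\qquad R_n(x)=1-\prod_{y\in\cC_x}(1-R_n(y))\quad\hbox{if $t(x)=1$}.
$$
\end{prop}

\subsection{Main result}

\begin{nota}
(i) For $x\in T_n\setminus\{r\}$, put
$$
U_n(x)=\prod_{y\in\cH_x}R_n(y)\quad\hbox{if $t(f(x))=0$},\qquad U_n(x)=\prod_{y\in\cH_x}(1-R_n(y))\quad\hbox{if $t(f(x))=1$}.
$$

(ii) Put $Z_n(x)=0$ for $x\in\bx_n$, $Z_n(x)=s(\cK_x,x)$ for $x\in D_n$ and, for the other nodes of $T_n$,
$$
Z_n(x)=\max_{y\in\cC_x}U_n(y)^2Z_n(y).
$$

(iii) For $z\in D_n$, let $\cF^z_{n+1}$ and $R^z_{n+1}$ stand for $\cF_{n+1}$ and $R_{n+1}$ when the $(n+1)$-th match starts
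from $z$, and put
$$
e_n(z)=\E\big[(R^z_{n+1}(r)-R(r))^2\,\big|\,\cF_n\big].
$$
\end{nota}

\begin{thm}[Delattre and Fournier]\label{mr}
Starting from $r$, move repeatedly to a child $y$ that maximizes $U_n(y)^2Z_n(y)$, breaking ties in any way, until a leaf $z_*$
of $T_n$ is reached. Almost surely on $\{R_n(r)\notin\{0,1\}\}$, we have
$$
z_*\in D_n\qquad\hbox{and}\qquad e_n(z_*)=\min_{z\in D_n}e_n(z).
$$
Moreover, this minimum equals $R_n(r)(1-R_n(r))-Z_n(r)$, and $Z_n(r)>0$.
\end{thm}

\section{Preliminaries}\label{prelim}

\subsection{Opening the nodes one at a time}
To \emph{open} a node $x$ is to ask for $\cC_x$ and, if this set is empty, for $R(x)$. One may open the root, or a child of an
opened node. A \emph{view} $h$ is a finite set of nodes opened in this way, together with the answers. The root and the
children of the opened nodes form a tree $T_h$, whose unopened nodes form the \emph{boundary} $D_h$.

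Let $\Omega_h$ be the event that the game gives the answers listed in $h$. We only consider views with $\Pr(\Omega_h)>0$, and we set
$$
\PP_h=\Pr(\cdot|\Omega_h),\qquad p_h(x)=\PP_h(R(x)=1)\quad\hbox{for $x\in T_h$}.
$$
The expectation under $\PP_h$ is denoted by $\E_h$.

An \emph{exploration} starts with no opened node, opens boundary nodes one after the other, and stops. Each of its decisions is a
measurable function of the answers received so far and of a random \emph{seed} $\xi$, independent of $\Gamma$.
The first $n$ matches of an admissible algorithm form an exploration. Its final view $V_n$ has tree $T_n$ and boundary $D_n$,
and generates $\cF_n$.

\begin{lem}\label{seed}
Let $V$ be the final view of an exploration, and let $Y$ be a discrete variable computed from the seed and the answers.
Given $(Y,V)=(y,h)$, the game has law $\PP_h$.
\end{lem}

\begin{proof}
Freeze the seed. If the run on some game ends with $(Y,V)=(y,h)$, then this game lies in $\Omega_h$, and only the nodes opened
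in $h$ have been queried. Every game of $\Omega_h$ gives the same answers at these nodes, and hence produces the same run. Therefore
$$
\{(Y,V)=(y,h)\}=\Omega_h\cap\{\xi\in\Xi\},
$$
where $\Xi$ is the set of seeds that lead to $(y,h)$ on one fixed game of $\Omega_h$. The claim follows, since $\xi$ is
independent of $\Gamma$.
\end{proof}

\subsection{The affine identity}
Let $W(y)$ indicate that the player to move at $y$ wins: $W(y)=R(y)$ if $t(y)=1$, and $W(y)=1-R(y)$ if $t(y)=0$.
For both players, the minimax rule reads
\begin{equation}\label{nand}
1-W(x)=\prod_{y\in\cC_x}W(y),\qquad x\in\cT\setminus\cL .
\end{equation}
For a view $h$ and $x\in T_h$, the sets $\cS_x$ and $\cK_x$ are known from $h$, and we put
$$
\pi_h(x)=\prod_{y\in\cS_x}\E_h[W(y)].
$$

\begin{lem}\label{pivot}
Let $h$ be a view, $x\in T_h$ and $K=K^{T_h}_x$.

(i) Under $\PP_h$, the subgames $(\Gamma_u)_{u\in L_K}$ are independent. If $x\in D_h$, then $\Gamma_x$ has the same law under
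$\PP_h$ as given $A_K$.

(ii) If the view $g$ is obtained from $h$ by opening nodes of $\TT_x$, then $\pi_g(x)=\pi_h(x)$ and
\begin{equation}\label{affine}
p_g(r)-p_h(r)=\pi_h(x)\big(p_g(x)-p_h(x)\big).
\end{equation}
\end{lem}

\begin{proof}
An opened node of $h$ either belongs to $B_{rx}\setminus\{x\}$, or belongs to $\TT_u$ for exactly one $u\in L_K$.
The answers at the nodes of the first kind define $A_K$. Hence
$$
\Omega_h=A_K\cap\bigcap_{u\in L_K}\Omega_{h,u},
$$
where $\Omega_{h,u}$ prescribes the answers at the opened nodes of $\TT_u$, and so concerns $\Gamma_u$ alone.
By Assumption \ref{as}, the $(\Gamma_u)_{u\in L_K}$ are independent under $\PP_h$, and each $\Gamma_u$ has its law given
$A_K\cap\Omega_{h,u}$. If $x\in D_h$, then $\Omega_{h,x}$ prescribes nothing. This proves (i).

By \eqref{nand}, for $v\in\cT\setminus\{r\}$, $R(f(v))$ is an affine function of $R(v)$ with slope $\prod_{y\in\cH_v}W(y)$,
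whose constant term depends only on the values of the brothers of $v$. Composing these maps along $B_{rx}$, we get, on $A_K$,
\begin{equation}\label{path}
R(r)=\alpha+R(x)\prod_{y\in\cS_x}W(y),
\end{equation}
where $\alpha$ is a function of $(\Gamma_y)_{y\in\cS_x}$. Passing from $h$ to $g$ changes neither $K$ nor the events $\Omega_{h,y}$
for $y\in\cS_x$. So $(\Gamma_y)_{y\in\cS_x}$ has the same product law under $\PP_h$ and $\PP_g$, and is independent of
$\Gamma_x$ under both. Thus $\pi_g(x)=\pi_h(x)$, and \eqref{affine} follows by taking the two expectations of \eqref{path}
and subtracting.
\end{proof}

\subsection{Some match is informative}
A \emph{continuation} of $h$ from $z\in D_h$ is a view obtained from $h$ by opening the nodes $y_0=z,y_1,\dots,y_k$ of a downward path.
It is \emph{complete} if $y_k$ turns out to have no child. Under $\PP_h$, a match from $z$ produces each complete continuation
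from $z$ with positive probability.

\begin{lem}\label{live}
If $0<p_h(r)<1$, then $h$ has a complete continuation $g$ with $p_g(r)\neq p_h(r)$.
\end{lem}

\begin{proof}
Suppose not. Then $p_g(r)=p_h(r)$ for the incomplete continuations $g$ as well. Indeed, prolong the path of $g$ to a leaf
by always moving to the first child. Up to a null set, this partitions $\Omega_g$ into countably many events $\Omega_{g'}$ with $g'$
complete, so that $p_g(r)$ is an average of the $p_{g'}(r)$.

Fix a game $\gamma$ of positive $\PP_h$-probability. For a node $x$ of $\gamma$, let $h_x$ be the view obtained from $h$ by opening,
in $\gamma$, those nodes of $B_{rx}\setminus\{x\}$ that are not yet opened. Call $x$ \emph{live} if
$$
\pi_{h_x}(x)>0\qquad\hbox{and}\qquad 0<p_{h_x}(x)<1 .
$$
The root is live. We show that every live node has a live child, which is absurd since $\gamma$ is finite.

Let $x$ be live, and let $g$ be $h_x$ with $x$ opened too (if it was not already). Each of $h_x$ and $g$ is either $h$ or a
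continuation of $h$, whence $p_g(r)=p_{h_x}(r)$. By Lemma \ref{pivot}-(ii), we get $\pi_g(x)>0$ and
$p_g(x)=p_{h_x}(x)\in(0,1)$. So $R(x)$ is still uncertain after $x$ has been opened, and $x$ is not a leaf of $\gamma$.
By \eqref{nand}, $\prod_{y\in\cC_x}W(y)$ takes both values $0$ and $1$ with positive $\PP_g$-probability.
Hence $\E_g[W(u)]>0$ for all $u\in\cC_x$, and $\E_g[W(y)]<1$ for some $y\in\cC_x$. This child is live, because $h_y=g$,
$0<p_g(y)<1$ and
$$
\pi_g(y)=\pi_g(x)\prod_{u\in\cH_y}\E_g[W(u)]>0 .\qedhere
$$
\end{proof}

\section{Proof of the main result}\label{proof}

We fix a view $h$ with $\Pr(V_n=h)>0$ and work conditionally on $\{V_n=h\}$. By Lemma \ref{seed}, the game then has law $\PP_h$.
Thus $R_n=p_h$ and $U_n(v)=\prod_{y\in\cH_v}\E_h[W(y)]$, so that
\begin{equation}\label{piu}
\pi_h(x)=\prod_{v\in B_{rx}\setminus\{r\}}U_n(v),\qquad x\in T_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mr}]
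\emph{Step 1.} Fix $z\in D_h$ and let $V$ be the view after one more match, started from $z$. Lemma \ref{seed}, applied to the
$n+1$ matches with $Y$ constant and then with $Y=V_n$, gives
$$
R^z_{n+1}(x)=p_V(x)=\Pr(R(x)=1|V_n,V),\qquad x\in T_h .
$$
Given $V_n=h$, knowing $V$ is the same as knowing what the new match reveals, and by Lemma \ref{pivot}-(i), $\Gamma_z$ has the
law used to define $s(\cK_z,z)$. So $p_V(z)$ has variance $s(\cK_z,z)=Z_n(z)$. By \eqref{affine}, $p_V(r)$ has variance
$\pi_h(z)^2Z_n(z)$. The law of total variance, applied to the Bernoulli variable $R(r)$, yields
\begin{equation}\label{gain}
e_n(z)=R_n(r)(1-R_n(r))-\pi_h(z)^2Z_n(z).
\end{equation}

\emph{Step 2.} We have $Z_n(f(v))\geq U_n(v)^2Z_n(v)$ for all $v\in T_n\setminus\{r\}$, with equality if $v\in B_{rz_*}$.
Iterating along branches and using \eqref{piu}, we find
\begin{equation}\label{max}
\pi_h(z_*)^2Z_n(z_*)=Z_n(r)\geq\pi_h(z)^2Z_n(z)\qquad\hbox{for all $z\in D_n$}.
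\end{equation}

\emph{Step 3.} Assume that $0<R_n(r)<1$. By Lemma \ref{live}, there is $z\in D_n$ for which $p_V(r)$ differs from its mean $p_h(r)$
with positive probability. Its variance $\pi_h(z)^2Z_n(z)$ is then positive, so \eqref{max} gives $Z_n(r)>0$ and $Z_n(z_*)>0$.
Since $Z_n$ vanishes on $\bx_n$, we have $z_*\in D_n$. By \eqref{gain} and \eqref{max}, $z_*$ minimizes $e_n$ over $D_n$, and the
minimum is $R_n(r)(1-R_n(r))-Z_n(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rn}]
The case $x\in\bx_n$ is clear, and the case $x\in D_n$ follows from Lemma \ref{pivot}-(i). For any other $x\in T_n$, the same
lemma, applied to a child of $x$, shows that the $(W(y))_{y\in\cC_x}$ are independent under $\PP_h$. It remains to take expectations
in \eqref{nand}.
\end{proof}

\begin{rk}
The proof hardly uses that the moves of a match are uniform. It applies unchanged if each move is drawn, with fresh randomness, from
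a law that depends only on what the current match has revealed and gives positive mass to every child. The function $s$ must then be
defined with such matches.
\end{rk}

\end{document}
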